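\documentclass[oneside,11pt]{amsart}
\usepackage[a4paper,width=150mm,top=27mm,bottom=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vare}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp range of critical scattering on waveguides]{The sharp range of critical small data scattering for the nonlinear Schr\"odinger equation on waveguide manifolds}
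\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nonlinear Schr\"odinger equation with nonlinearity $\pm|u|^\alpha u$, $\alpha\geq\frac4m$, on $\R^m\times\T^n$. We prove that all small data in the critical space $H^{s_c}$ generate global scattering solutions if and only if $\alpha$ is an even integer or $s_c<\alpha+\frac72$. Luo had proved scattering for $\alpha>\frac4m$ and $s_c<1+\alpha$, and conjectured that $\alpha=\frac4m$ can be included. Our result confirms this conjecture and replaces the regularity assumption by the optimal one.

The endpoint is reached through a global Strichartz estimate with the supremum norm in the periodic variables. The roughness of the nonlinearity is handled by an iteration on parabolic Taylor polynomials, together with a stopping time argument which uses the equation to bound the size of the set where a solution vanishes to second order.
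\end{abstract}

\maketitle

\section{Introduction and main results}
This paper is concerned with the nonlinear Schr\"odinger equation (NLS)
\begin{align}\label{nls}
(i\pt_t+\Delta)u=F(u):=\pm|u|^{\alpha}u,\qquad u(0)=u_0,
\end{align}
on $X=\R^m_x\times\T^n_y$, where $m,n\geq1$ and $\T=\R/2\pi\Z$. We write
\[
d=m+n,\qquad s_c=\frac d2-\frac2\alpha,\qquad
S=L_{t,x}^{2+\frac4m}L_y^2(\R\times X),\qquad Z=L_{t,x}^{\frac{\alpha(m+2)}{2}}L_y^\infty(\R\times X).
\]
Our main result reads as follows.

\begin{theorem}\label{main thm}
Let $\alpha\geq\frac4m$ and $s\geq s_c$. Assume that $\alpha\in2\N$ or $s<\alpha+\frac72$. Then there is $\delta=\delta(m,n,\alpha,s)>0$ with the following property. If $u_0\in H^s(X)$ and $\|u_0\|_{H^{s_c}}\leq\delta$, then \eqref{nls} has a solution $u\in C(\R;H^s)\cap S\cap Z$ with $\|u\|_{L_t^\infty H^s}\lesssim\|u_0\|_{H^s}$, and there are $u^\pm\in H^s(X)$ such that
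\begin{align}\label{scattering}
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u^\pm\|_{H^s}=0.
\end{align}
The solution is unique in $C(\R;L^2)\cap S\cap Z$, and the map $u_0\mapsto u$ is continuous from $H^s$ to $L_t^\infty H^s$.
\end{theorem}

Beyond this range, even local solutions may fail to exist.

\begin{theorem}\label{neg thm}
Let $\alpha>0$, $\alpha\notin2\N$ and $s\geq\max\{s_c,\alpha+\frac72\}$. There is $\varphi\in C_c^\infty(X)$ such that for all $\delta,T>0$, equation \eqref{nls} with $u_0=\delta\varphi$ has no distributional solution in $C([0,T];H^s)$.
\end{theorem}

Taking $s=s_c$ in both theorems, we obtain a complete answer to the small data problem.

\begin{corollary}\label{cor}
Let $\alpha\geq\frac4m$. All sufficiently small data in $H^{s_c}(X)$ generate global scattering solutions in $C(\R;H^{s_c})$ if and only if $\alpha\in2\N$ or $s_c<\alpha+\frac72$.
\end{corollary}

\subsubsection*{Background and motivation}
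On a waveguide only the Euclidean directions produce decay for large times, while all $d$ directions matter at small scales. This explains the two conditions $\alpha\geq\frac4m$ and $s\geq s_c$. Tzvetkov and Visciglia \cite{TV1,TV2} proved scattering results on product spaces in settings where the Sobolev embedding into $L^\infty_y$ is available. Hani and Pausader \cite{HP} treated the quintic equation on $\R\times\T^2$, where $\alpha=\frac4m$ and the regularity is critical, by multilinear estimates which require an algebraic nonlinearity.

For general powers, Kwak and Kwon \cite{KK} proved critical local well-posedness on tori when $0<s_c<1+\alpha$. Luo \cite{Luo} developed an anisotropic version of their method and obtained small data scattering in $H^{s_c}(X)$ for $\alpha>\frac4m$ and $s_c<1+\alpha$. This is the closest predecessor of Theorem \ref{main thm}. The case $\alpha=\frac4m$ is stated as a conjecture in \cite[Rem.~1.2]{Luo}.

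The bound $1+\alpha$ is the H\"older regularity of $F$. On $\R^d$ it has been known since the work of Kato \cite{Kato}, Tsutsumi \cite{Tsu} and Pecher \cite{Pecher} that solutions can be smoother than this, because one time derivative is worth two space derivatives. Cazenave, Dickstein and Weissler \cite{CDW} showed that some upper bound on $s$ is necessary. The number $\alpha+\frac72$ was identified by Pineau and Taylor \cite{PT}. They proved local well-posedness in $H^s(\R^d)$ for
\[
\max\{0,s_c\}<s<\min\{\alpha+\tfrac72,\,2\alpha+3\},
\]
with an improvement when $d=1$, and they proved the Euclidean counterpart of Theorem \ref{neg thm}. Their work leaves aside the critical case $s=s_c$ and domains other than $\R^d$. It also leaves open the sharp threshold when $\alpha<\frac12$, where $2\alpha+3<\alpha+\frac72$. Theorem \ref{main thm} has to face these three issues at once. Theorem \ref{neg thm} rests on the obstruction found in \cite{CDW,PT}, and we include a short proof for waveguides.

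\subsubsection*{Challenges and strategies}
At $\alpha=\frac4m$ we have $s_c=\frac n2$, and $H^{n/2}(\T^n)$ does not embed into $L^\infty$. We show that nevertheless $e^{it\Delta}$ maps $H^{s_c}$ into $Z$, by using the decay in time average of the periodic kernel (Lemma \ref{lem Z}). Then $|u|^\alpha$ can be treated as a potential by H\"older's inequality, and the bilinear estimates of \cite{KK,Luo} are not needed.

The main difficulty is the regularity. As in \cite{PT}, we split the solution into a resonant part, whose spectrum lies near the paraboloid, and an elliptic part. For the elliptic part one needs that $F(u)$ has almost $\alpha+\frac32$ derivatives in $L^2$, a phenomenon which goes back to Bourdaud and Meyer \cite{BM} and Oswald \cite{Osw}. We need it in scale invariant mixed norms, and we obtain it by a Campanato type iteration \cite{Cam} on the Taylor polynomials of the frequency truncations of $u$. There is a further complication: near the threshold the elliptic part cannot be expected to have $s$ derivatives in $S$, as the model singularity $|x_1|^{\alpha+2}x_1$ shows. It is saved by the fact that its singularities lie where the potential $|u|^\alpha$ is small. For this reason our basic quantity is a frequency piece of $u$ weighted by the local amplitude of $u$.

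For the resonant part, time regularity of $F(u)$ alone stops at $2\alpha+3$, as the function $u=t$ shows. However, this function is far from being a solution. Near a zero of a solution we have $|\Delta u|\approx|\pt_tu|$, so that $\nabla u$ is small only on a thin set if $\pt_tu\neq0$. A stopping time argument turns this observation into the missing gain (Lemma \ref{lem res}). Since the estimate uses the equation, it does not apply to Picard iterates. We therefore construct the solution from a truncated equation by the method of continuity.

\subsubsection*{Some final remarks}
\begin{remark}
The condition $s_c<\alpha+\frac72$ is equivalent to $d<2\alpha+\frac4\alpha+7$. It holds for every $\alpha$ if $d\leq12$, whereas $s_c<1+\alpha$ holds for every $\alpha$ only if $d\leq7$. At $\alpha=\frac4m$ it reads $n<7+\frac8m$. In particular the equations on $\R^m\times\T^2$ which are both mass- and energy-critical are covered for all $m$.
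\end{remark}

\begin{remark}
For the focusing sign the assumption $\alpha\geq\frac4m$ is necessary. Indeed, let $\alpha<\frac4m$ and let $\Phi$ be the ground state on $\R^m$. The standing waves $e^{i\omega t}\omega^{1/\alpha}\Phi(\sqrt\omega x)$ do not scatter, and they tend to zero in every $H^s(X)$ as $\omega\to0$. We make no claim about the defocusing equation with $\alpha<\frac4m$, about large data, or about unconditional uniqueness.
\end{remark}

\begin{remark}
The assumption $n\geq1$ is used only to ensure $s_c>0$ and in Lemma \ref{lem Z}. For $n=0$ and $\alpha>\frac4m$ that lemma is the classical Strichartz estimate combined with the Sobolev embedding. Hence Theorem \ref{main thm} also holds on $\R^m$ for $\alpha>\frac4m$. For data which are small in $H^{s_c}$, this closes the gap left in \cite{PT} for these powers and includes $s=s_c$.
\end{remark}

\section{Notation}
Until the end of Section \ref{sec proof} we assume the hypotheses of Theorem \ref{main thm}. Note that $s_c\geq\frac n2>0$. Implicit constants depend only on $m,n,\alpha,s$ and on parameters fixed in terms of these. The letters $K,L,M,N$ denote dyadic numbers $\geq1$. We write $\la\xi\ra=(1+|\xi|^2)^{1/2}$ and $\la f,\phi\ra=\int f\phi$.

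\subsubsection*{Function spaces}
Let $p_0=2+\frac4m$ and $r=\frac{\alpha(m+2)}2\geq p_0$, so that $S=L^{p_0}_{t,x}L^2_y$ and $Z=L^r_{t,x}L^\infty_y$. We also use $S'=L_{t,x}^{p_0'}L_y^2$ and $E=L_t^\infty L^2_{x,y}$. H\"older's inequality gives
\begin{align}\label{holder}
\||f|^\alpha g\|_{S'}\leq\|f\|_Z^\alpha\|g\|_S.
\end{align}
Since $p_0'<2$, Minkowski's inequality gives, for any family of functions $f_h$,
\begin{align}\label{mink}
\big\|\|f_h\|_{S'}\big\|_{L^2_h}\leq\big\|\|f_h\|_{L^2_h}\big\|_{S'}.
\end{align}

\subsubsection*{Parabolic scaling}
Functions on $\R\times X$ are regarded as functions of $\zeta=(t,z)\in\R^{1+d}$, $z=(x,y)$, which are periodic in $y$. Convolutions are taken on $\R^{1+d}$. We put
\[
|\zeta|=\max\{|t|^{\frac12},|z_1|,\dots,|z_d|\},\qquad \cB=\{|\zeta|\leq1\},\qquad N\circ\zeta=(N^2t,Nz),
\]
and $\phi^N(\zeta)=N^{d+2}\phi(N\circ\zeta)$. We write $\pt_0=\pt_t$ and $|\gamma|=2\gamma_0+\gamma_1+\dots+\gamma_d$ for a multi-index $\gamma$. Degrees of polynomials are counted in the same way. The Taylor polynomial of $f$ of degree $<k$ has, at the increment $h$, an error
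\[
\lesssim\sum_{k\leq|\gamma|\leq k+1}|h|^{|\gamma|}\sup|\pt^\gamma f|,
\]
where the supremum is over the ball of radius $|h|$. This follows by expanding first in $t$ and then in $z$.

\subsubsection*{Littlewood-Paley projectors}
Fix an even $\eta\in C_c^\infty((-2,2);[0,1])$ with $\eta=1$ on $[-1,1]$. Let $P_{\leq N}$ and $\Pi_{\leq N}$ have the symbols $\prod_i\eta(\xi_i/N)$ and $\eta(\tau/N^2)\prod_i\eta(\xi_i/N)$. Let $P_N=P_{\leq N}-P_{\leq N/2}$ and $\Pi_N=\Pi_{\leq N}-\Pi_{\leq N/2}$, with $P_{\leq1/2}=\Pi_{\leq1/2}=0$.

\subsubsection*{Fixed numbers and weights}
If $\alpha\notin2\N$, we fix $\theta$ and an integer $\ell$ with
\begin{align}\label{ell}
s<\theta<\alpha+\tfrac72,\qquad 2\alpha+\tfrac72<\ell\leq2\alpha+\tfrac92.
\end{align}
If $\alpha\in2\N$, we fix any $\theta>s$ and any integer $\ell>\theta$. We use the weights
\[
\tilde\rho=(1+|\zeta|)^{-d-3},\qquad \rho=(1+|\zeta|)^{-(\alpha+1)(\ell+d+4)}\tilde\rho.
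\]
By Young's inequality, convolution with $\tilde\rho^N$ is uniformly bounded on $S,S',E,Z$, and
\begin{align}\label{young}
\|\tilde\rho^N*f\|_E\lesssim N^2\|f\|_{S'},\qquad\|\tilde\rho^N*f\|_{L^\infty}\lesssim N^{\frac2\alpha}\|f\|_Z.
\end{align}

\subsubsection*{Frequency envelopes}
Following \cite{Tao}, we associate with $u_0\neq0$ the positive numbers
\[
c_N=\sum_K\min\{(K/N)^{\theta},(K/N)^{s_c/2}\}\|P_Ku_0\|_{L^2}\geq\|P_Nu_0\|_{L^2}.
\]
Then $N^\theta c_N$ is nondecreasing and $N^{s_c/2}c_N$ is nonincreasing. Consequently
\begin{align}\label{env}
\sum_{K\geq N}c_K+\sum_{K\leq N}(K/N)^{\theta'}c_K\lesssim_{\theta'} c_N\qquad\text{for }\theta'>\theta.
\end{align}
Moreover $\|N^{s'}c_N\|_{\ell^2_N}\sim\|u_0\|_{H^{s'}}$ for $s'\in\{s_c,s\}$.

\subsubsection*{Local means}
Fix an even $\psi\in C_c^\infty(\cB)$ whose Fourier transform does not vanish on $\mathcal O=\{|\tau|\leq6d,\ \max_i|\xi_i|\leq2\}$, and an even integer $k_0\geq(\alpha+3)\ell$. Set $\phi_i=\pt_i^{k_0}\psi$ for $0\leq i\leq d$. These functions are orthogonal to all polynomials of degree $<(\alpha+3)\ell$.

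Suppose that $\mathfrak m(N\circ\,\cdot)$ lies in a bounded set of smooth functions supported in a fixed compact subset of $\mathcal O\setminus\{0\}$. Using a partition of unity and dividing by $\widehat\phi_i$, we obtain
\begin{align}\label{means}
|\mathfrak m(D)f|\lesssim\sum_{i=0}^d\rho^N*|\phi_i^N*f|.
\end{align}
Only the term $i=0$ is needed if the compact set does not meet $\{\tau=0\}$.

\section{Some preliminary tools}
\subsection{Strichartz estimates}
We first recall the estimates of Tzvetkov and Visciglia.

\begin{lemma}[\cite{TV1}]\label{lem TV}
For $f\in L^2$, $G\in S'$ and any interval $I$ we have
\[
\Big\|e^{it\Delta}f-i\int_0^te^{i(t-t')\Delta}G(t')\,dt'\Big\|_{S\cap E}\lesssim\|f\|_{L^2}+\|G\|_{S'},\qquad
\Big\|\int_Ie^{-it\Delta}G\,dt\Big\|_{L^2}\lesssim\|1_IG\|_{S'}.
\]
\end{lemma}

The next estimate gives access to $\alpha=\frac4m$. Weyl sums have been the standard tool for periodic Strichartz estimates since \cite{Bou}; see \cite{HP,Bar} for waveguides. Here a crude averaged bound suffices.

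\begin{lemma}\label{lem Z}
We have $\|e^{it\Delta}f\|_Z\lesssim\|f\|_{H^{s_c}}$.
\end{lemma}

\begin{proof}
The symbol of $\mathcal A=\sum_NN^{-2s_c}P_{\leq N}$ is comparable to $\la\xi\ra^{-2s_c}$. By the $TT^*$ argument it suffices to show that $G\mapsto\int\mathcal Ae^{i(t-t')\Delta}G(t')\,dt'$ maps $L^{r'}_{t,x}L^1_y$ into $Z$. Let
\[
W_N(t)=N^{-1}\sup_{y\in\T}\Big|\sum_{k\in\Z}\eta(k/N)e^{iky-itk^2}\Big|\lesssim1.
\]
The kernel of $P_{\leq N}e^{it\Delta}$ is $O(N^d\la N^2t\ra^{-m/2}W_N(t))$. We interpolate with the $L^2$ bound and apply Bernstein's inequality in $y$ on both sides, which costs $N^{2n/r}$. Since $2s_c=d-\frac{2(m+2)}r$ and $\frac m2(1-\frac2r)\geq\frac2r$, this yields
\[
N^{-2s_c}\|P_{\leq N}e^{it\Delta}\|_{L^{r'}_xL^1_y\to L^r_xL^\infty_y}\lesssim k_N(t):=N^{\frac4r}\la N^2t\ra^{-\frac2r}W_N(t)^{1-\frac2r}.
\]
By the weak Young inequality it remains to prove that $k=\sum_Nk_N\in L^{r/2,\infty}(\R)$.

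Weyl differencing and two summations by parts give
\[
W_N(t)^2\lesssim N^{-1}\sum_{|j|\leq4N}\big(1+N\operatorname{dist}(jt/\pi,\Z)\big)^{-2}.
\]
For $j\neq0$ and $T>0$, the mean of the $j$th summand over $|t|\leq2T$ is
\[
\lesssim\min\{1,N^{-1}+(N|j|T)^{-1}\}\leq N^{-1}+(N|j|T)^{-\frac12}.
\]
Hence the mean of $W_N^2$ over $|t|\leq 2T$ is $\lesssim N^{-1}+\la N^2T\ra^{-1/2}$. As $r>2$, there is $c>0$ such that
\[
\Big(\frac1T\int_{T\leq|t|\leq2T}k^r\Big)^{\frac1r}\lesssim T^{-\frac2r}\sum_N\min\{1,N^2T\}^{\frac2r}\big(N^{-1}+\la N^2T\ra^{-\frac12}\big)^c\lesssim T^{-\frac2r}.
\]
By Chebyshev's inequality, $|\{k>\omega\}|\lesssim\sum_{T\in2^\Z}\min\{T,T^{-1}\omega^{-r}\}\lesssim\omega^{-r/2}$, as required.
\end{proof}

\begin{corollary}\label{cor Z}
Let $v\in C(\R;L^2)$ have bounded spatial spectrum, and put
\[
X_N(v)=\|P_Nv(0)\|_{L^2}+\|P_N(i\pt_t+\Delta)v\|_{S'}.
\]
Then $\|v\|_Z\lesssim\|N^{s_c}X_N(v)\|_{\ell^2_N}$.
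\end{corollary}

\begin{proof}
Let $f(t)=e^{-it\Delta}v(t)$. By Lemma \ref{lem TV} and $p_0'<2$, the supremum and the $2$-variation of $P_Nf$ in $L^2$ are $\lesssim X_N(v)$. Hence the supremum and the $2$-variation of $f$ in $H^{s_c}$ are $\lesssim A:=\|N^{s_c}X_N(v)\|_{\ell^2}$.

We use the embedding $V^2_{-,rc}\hookrightarrow U^r$ for $r>2$ \cite[Cor.~2.6]{HHK}. It says that $1_{[T,\infty)}f$ is a linear combination, with coefficients of $\ell^1$-norm $\lesssim A$, of step functions $\sum_j1_{I_j}f_j$ with disjoint intervals $I_j$ and $\sum_j\|f_j\|_{H^{s_c}}^r\leq1$. Apply Lemma \ref{lem Z} to each step and let $T\to-\infty$.
\end{proof}

\subsection{Polynomials}
In this subsection $\alpha\notin2\N$. Let $\cP$ be the space of complex polynomials on $\R^{1+d}$ of degree $<\ell$. For $Q\in\cP$ we define
\[
|Q|_j=\max_{|\gamma|\geq j}|\pt^\gamma Q(0)|,\qquad
\kappa(Q)=\max_{0<|\gamma|<\ell}\Big(\frac{|\pt^\gamma Q(0)|}{|Q|_0}\Big)^{\frac1{|\gamma|}}\in[0,1],\qquad\kappa(0)=0.
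\]
Thus $|Q|_j\leq\kappa(Q)^j|Q|_0$ and $|Q|_1\geq\kappa(Q)^\ell|Q|_0$. If $\kappa(Q)<1$, then $|Q|_0=|Q(0)|$. If $\kappa(Q)$ is below a small constant, then $|Q|\sim|Q|_0$ on $\cB$. The roughness of the nonlinearity will be measured by
\[
V_{\beta,j}(Q)=|Q|_0^\beta\,\kappa(Q)^{\ell-j}\,|Q|_j,\qquad(\beta,j)\in\{(\alpha,1),(2\alpha,1),(\alpha,3)\}.
\]
In all three cases $\ell>\beta+j+\frac12$ by \eqref{ell}, and $V_{\beta,j}(Q)\leq|Q|_0^{\beta+1}\kappa(Q)^\ell$.

\begin{lemma}\label{lem pert}
For $Q,\tilde Q\in\cP$ we have
\[
V_{\beta,j}(\tilde Q)\lesssim V_{\beta,j}(Q)+(|Q|_0+|\tilde Q|_0)^\beta|Q-\tilde Q|_0.
\]
\end{lemma}

\begin{proof}
Let $e=|Q-\tilde Q|_0$. The claim is trivial if $e\geq\frac12|Q|_0$. Otherwise normalize $|Q|_0=1$. Then $|\tilde Q|_0\sim1$ and $\kappa(\tilde Q)\lesssim\kappa(Q)+e^{1/\ell}$. If $\kappa(Q)\geq e^{1/\ell}$, we use $|\tilde Q|_j\leq|Q|_j+e$. If not, then $V_{\beta,j}(\tilde Q)\lesssim\kappa(\tilde Q)^\ell\lesssim e$.
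\end{proof}

The next lemma is the source of the exponent $\alpha+\frac72$.

\begin{lemma}\label{lem decay}
For $Q\in\cP$ let $Q^{\zeta,L}(h)=Q(\zeta+L^{-1}\circ h)$. Then $V_{\beta,j}(Q^{\zeta,1})\lesssim V_{\beta,j}(Q)$ for $\zeta\in\cB$, and
\begin{align}
\|V_{\alpha,3}(Q^{\zeta,L})\|_{L^2_\zeta(\cB)}&\lesssim L^{-\alpha-\frac72}V_{\alpha,3}(Q),\label{decay3}\\
\|V_{\beta,1}(Q^{(0,z),L})\|_{L^2_z([-1,1]^d)}&\lesssim L^{-\beta-\frac32}V_{\beta,1}(Q).\label{decay1}
\end{align}
\end{lemma}

\begin{proof}
Normalize $|Q|_0=1$. For $\zeta\in\cB$ we have $|Q^{\zeta,L}|_0\lesssim1$ and $|Q^{\zeta,L}|_j\lesssim L^{-j}|Q|_j$. If $\kappa(Q)$ is small, then $|Q^{\zeta,L}|_0\sim1$ and $\kappa(Q^{\zeta,L})\lesssim\kappa(Q)/L$. Hence $V_{\beta,j}(Q^{\zeta,L})\lesssim L^{-\ell}V_{\beta,j}(Q)$, and all claims follow. So assume $\kappa(Q)\sim1$. Then $V_{\beta,j}(Q)\sim|Q|_j$ and $|Q|_1\sim1$, and the first claim is clear.

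We need the following fact: for $\gamma\neq0$ and $\omega\geq1$,
\begin{align}\label{logder}
|\{\zeta\in\cB:|\pt^\gamma Q(\zeta)|>\omega^{|\gamma|}|Q(\zeta)|\}|\lesssim\omega^{-1}.
\end{align}
Indeed, a polynomial $f\neq0$ in one variable with roots $w_i$ satisfies $|f^{(k)}(x)/f(x)|\leq(\sum_i|x-w_i|^{-1})^k$. Moreover $\pt^\gamma$ is a linear combination of finitely many directional derivatives $\pt_v^k$ with $k=\sum_i\gamma_i\leq|\gamma|$. So \eqref{logder} follows from Fubini's theorem. If $\gamma_0=0$, the same bound holds on the slice $t=0$.

Put $q(\zeta)=L\kappa(Q^{\zeta,L})\leq L$, so that
\[
V_{\beta,j}(Q^{\zeta,L})\lesssim|Q^{\zeta,L}|_0^\beta\,q^{\ell-j}L^{-\ell}|Q|_j.
\]
The set $\{q\leq1\}$ gives an acceptable contribution. Suppose $\omega<q(\zeta)\leq2\omega$ with a dyadic $\omega\in[1,L]$, and let $\gamma$ realize the maximum in $\kappa(Q^{\zeta,L})$. Then $|\pt^\gamma Q(\zeta)|=q^{|\gamma|}|Q^{\zeta,L}|_0$. Therefore $|Q^{\zeta,L}|_0\lesssim q^{-|\gamma|}\leq\omega^{-1}$, and $\zeta$ lies in the set in \eqref{logder}. These points contribute
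\[
\lesssim\sum_{\omega\leq L}\omega^{\ell-j-\beta-\frac12}L^{-\ell}|Q|_j\lesssim L^{-\beta-j-\frac12}|Q|_j
\]
to the $L^2$-norm. This proves \eqref{decay3}. It also proves \eqref{decay1}, except at points where $\gamma_0\geq1$. There $|\gamma|\geq2$, and we have the pointwise bound
\[
V_{\beta,1}(Q^{\zeta,L})\lesssim q^{-2\beta-2}(q/L)^\ell\leq L^{-\beta-\frac32}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem test}
Let $Q\in\cP$.
\begin{itemize}
\item[(i)] If $\tilde Q$ is obtained from $Q$ by deleting some nonconstant monomials, then for $0\leq i\leq d$,
\[
|\la F(Q)-F(\tilde Q),\phi_i\ra|\lesssim|Q|_0^\alpha\,\kappa(Q)^{2\ell}\,|Q-\tilde Q|_0.
\]
\item[(ii)] If $Q\neq0$ has degree $\leq2$ and $|\Delta Q|\leq2|\pt_tQ|$, then for $0<\nu<1$,
\[
|\la F(Q),\phi_0\ra|\lesssim_\nu|\pt_tQ|^{\alpha+1+\nu}|Q|_0^{-\nu}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Normalize $|Q|_0=1$.

(i) We may assume that $\kappa=\kappa(Q)$ is small. Let $Q_a=aQ+(1-a)\tilde Q$ and write $F(Q)-F(\tilde Q)=\int_0^1F'(Q_a)(Q-\tilde Q)\,da$, where $F'$ is the real differential. On $\cB$ we have $|Q_a|\sim1$ and $|\pt^\gamma Q_a|\lesssim\kappa^{|\gamma|}$, hence $|\pt^\gamma F'(Q_a)|\lesssim\kappa^{|\gamma|}$. So $F'(Q_a)$ differs by $O(\kappa^{2\ell})$ from a polynomial of degree $<2\ell$. The contribution of this polynomial is annihilated by $\phi_i$.

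(ii) Write $Q=Q(0,z)+\lambda t$. If $|Q(0,z)|>2|\lambda|$, we integrate by parts $k_0$ times in $t$. Otherwise we estimate trivially. This gives
\[
\Big|\int F(Q)\phi_0\,dt\Big|\lesssim|\lambda|^{\alpha+1+\nu}\max\{|\lambda|,|Q(0,z)|\}^{-\nu}.
\]
Let $0<\vare_1\ll\vare_2\ll1$ be constants. We are done if $|\lambda|\geq\vare_1$. Otherwise let $f$ be the real or the imaginary part of $Q(0,\cdot)$, chosen so that $|f|_0\geq\frac12$. It suffices to show that $\int_{[-1,1]^d}|f|^{-\nu}\lesssim1$.

If the Hessian of $f$ has norm $\leq\vare_2$, then $f$ or one of its first derivatives is bounded away from zero on the cube, and the bound follows. If not, then $|\Delta f|\leq2\vare_1$ forces the Hessian to have a positive and a negative eigenvalue, both of size $\sim1$. After a linear change of variables of bounded distortion,
\[
f=(z_1+f_1)(z_2+f_2)+f_0,
\]
where the $f_i$ do not depend on $z_1,z_2$. Integration in $z_1$ gives $O(|z_2+f_2|^{-\nu})$, which is integrable in $z_2$.
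\end{proof}

\section{The truncated equation}\label{sec trunc}
Let $S_M$ be the closed subspace of $S$ of functions with space-time spectrum in the set $\{|\tau|\leq4dM^2,\ \max_i|\xi_i|\leq2M\}$. In this section and the next, $g\in[0,1]$ and $u\in S_M\cap C(\R;L^2)$ is a solution of
\begin{align}\label{trunc}
(i\pt_t+\Delta)u=G:=g\,\Pi_{\leq M}F(u),\qquad u(0)=P_{\leq M}u_0,
\end{align}
with $\|u\|_Z\leq\vare\leq1$. All estimates are uniform in $M$, $g$ and $\vare$.

Put $U_N=\Pi_{\leq N}u$ and $u_N=\Pi_Nu$. Let $J_N(\zeta)$ be the Taylor polynomial of degree $<\ell$ of the function $h\mapsto U_N(\zeta+N^{-1}\circ h)$ at $h=0$. Define
\[
b_N=\rho^N*|u_N|,\qquad e_N=\sum_{K\leq N}(K/N)^\ell b_K,
\]
and define $\tilde b_N,\tilde e_N$ in the same way with $\tilde\rho$ in place of $\rho$. The local amplitude of $u$ at scale $N^{-1}$ is
\[
a_N=|J_N|_0+\tilde e_N,
\]
where $|J_N|_0$ is the largest modulus of a derivative of $J_N$ at $h=0$. Note that $b_N\leq e_N\leq\tilde e_N\leq a_N$. The quantity to be estimated is
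\[
\Gamma=\sup_Nc_N^{-1}\|a_N^\alpha u_N\|_{S'}.
\]
It is finite because only finitely many $u_N$ are nonzero.

We have $|\pt^\gamma u_N|\lesssim_\gamma N^{|\gamma|}b_N$, and hence $|\pt^\gamma U_N|\lesssim_\gamma N^{|\gamma|}e_N$ for $|\gamma|\geq\ell$. Taylor's formula therefore gives, for $h\in\cB$ and $|\gamma|<\ell$,
\begin{align}\label{taylor}
\big|N^{-|\gamma|}(\pt^\gamma U_N)(\zeta+N^{-1}\circ h)-\pt^\gamma[J_N(\zeta)](h)\big|\lesssim|h|^{\ell-|\gamma|}e_N(\zeta).
\end{align}
For arbitrary $h$ we have $\tilde e_N(\zeta+N^{-1}\circ h)\leq(1+|h|)^{d+3}\tilde e_N(\zeta)$, and Taylor's formula gives
\[
a_N(\zeta+N^{-1}\circ h)\lesssim(1+|h|)^{\ell+d+4}a_N(\zeta).
\]
By the choice of $\rho$, it follows that
\begin{align}\label{commute}
a_N^\alpha\,(\rho^N*|f|)\lesssim\tilde\rho^N*(a_N^\alpha|f|),\qquad\rho^N*a_N^{\alpha+1}\lesssim a_N^{\alpha+1}.
\end{align}
Finally, Young's inequality and \eqref{young} imply
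\begin{align}\label{small}
\|a_N\|_Z\lesssim\vare,\qquad a_N^\alpha\lesssim\vare^\alpha N^2.
\end{align}

Our first step is to replace $u$ by its Taylor polynomials.

\begin{lemma}\label{lem rem}
Let $\cR_N=a_N^\alpha e_N+\tilde e_N^{\,\alpha+1}+\tilde\rho^N*|F(u)-F(U_N)|$. Then $\|F(u)\|_{S'}\lesssim\Gamma c_1$ and
\begin{gather}
\|F(u)-F(U_N)\|_{S'}+\|\cR_N\|_{S'}+N^{-2}\|\cR_N\|_E\lesssim\Gamma c_N,\label{rem1}\\
|\phi_i^N*F(u)|\lesssim|\la F(J_N),\phi_i\ra|+\cR_N.\label{rem2}
\end{gather}
\end{lemma}

\begin{proof}
We have $|F(U_K)-F(U_{K/2})|\lesssim a_K^\alpha|u_K|$. Telescoping and \eqref{env} give the bounds for $F(u)$ and $F(u)-F(U_N)$.

By \eqref{commute}, $\|a_K^\alpha b_K\|_{S'}\lesssim\Gamma c_K$. By Jensen's inequality and $|u_K|\lesssim a_K$, also $\|\tilde b_K^{\alpha+1}\|_{S'}\lesssim\Gamma c_K$. For $K\leq N$ we have $a_N\lesssim a_K+\sum_{K<K'\leq N}\tilde b_{K'}$, and thus
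\[
\|a_N^\alpha b_K\|_{S'}\lesssim\|a_K^\alpha b_K\|_{S'}+\Big\|\Big(\sum_{K\leq K'\leq N}\tilde b_{K'}\Big)^{\alpha+1}\Big\|_{S'}\lesssim(1+\log(N/K))^{\alpha+1}\Gamma c_K.
\]
Moreover $\tilde e_N^{\,\alpha+1}\lesssim\sum_{K\leq N}(K/N)^\ell\tilde b_K^{\alpha+1}$. Since $\ell>\theta$, summation with \eqref{env} gives $\|\cR_N\|_{S'}\lesssim\Gamma c_N$.

The function $\cR_N$ varies by at most a constant factor on balls of radius $N^{-1}$. Hence $\cR_N\lesssim\tilde\rho^N*\cR_N$, and \eqref{young} gives the bound in $E$. Finally, \eqref{rem2} follows from \eqref{taylor} with $\gamma=0$, since $\phi_i$ is even and supported in $\cB$.
\end{proof}

We now iterate Lemma \ref{lem decay} over the scales.

\begin{lemma}\label{lem iter}
Let $\alpha\notin2\N$. Then
\[
\|V_{\alpha,3}(J_N)\|_{S'}+N^{-2}\|V_{\alpha,1}(J_N)\|_E\lesssim\Gamma c_N,\qquad N^{-2}\|V_{2\alpha,1}(J_N)\|_{S'}\lesssim\vare^\alpha\Gamma c_N.
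\]
\end{lemma}

\begin{proof}
Let $h\in\cB$ and $\zeta'=\zeta+N^{-1}\circ h$. By \eqref{taylor} and $U_{NL}=U_N+\sum_{N<K\leq NL}u_K$,
\[
|J_{NL}(\zeta')-J_N(\zeta)^{h,L}|_0\leq C_L\,e_{NL}(\zeta').
\]
Lemma \ref{lem pert} therefore gives, with $C$ independent of $L$,
\begin{align}\label{onestep}
V_{\beta,j}(J_{NL}(\zeta'))\leq CV_{\beta,j}(J_N(\zeta)^{h,L})+C_L(a_{NL}^\beta e_{NL})(\zeta').
\end{align}
Let $x_N=\|V_{\alpha,3}(J_N)\|_{S'}$. In \eqref{onestep} we take first the $S'$-norm in $\zeta$, which is translation invariant, and then the $L^2(\cB)$-norm in $h$. By \eqref{mink}, \eqref{decay3} and \eqref{rem1},
\begin{align}\label{recursion}
x_{NL}\leq CL^{-\alpha-\frac72}x_N+C_L\Gamma c_{NL}.
\end{align}
Fix $L\geq2$ with $CL^{\theta-\alpha-7/2}\leq\frac12$. Since $c_N\leq L^\theta c_{NL}$, we obtain
\[
x_{NL}/c_{NL}\leq\tfrac12x_N/c_N+C_L\Gamma.
\]
For $N<L$ we have $|J_N|_0\lesssim_Le_N$. Thus $V_{\beta,j}(J_N)\lesssim_La_N^\beta e_N$ and $x_N\lesssim_L\Gamma c_N$. Induction gives $x_N\lesssim\Gamma c_N$ for all $N$.

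For the other two bounds we average only over $h=(0,z')$ with $z'\in[-1,1]^d$, and use \eqref{decay1}. For $x_N=N^{-2}\|V_{\alpha,1}(J_N)\|_E$ this is done at each fixed time and gives \eqref{recursion} again. For $x_N=N^{-2}\|V_{2\alpha,1}(J_N)\|_{S'}$ it gives \eqref{recursion} with $\vare^\alpha\Gamma$ in place of $\Gamma$, because $N^{-2}a_N^{2\alpha}e_N\lesssim\vare^\alpha\cR_N$ by \eqref{small}. The same induction applies.
\end{proof}

\section{Nonlinear estimates}
If $\alpha\in2\N$, then $F(J_N)$ is a polynomial of degree $<(\alpha+1)\ell$, so that $\la F(J_N),\phi_i\ra=0$. In this case Lemmas \ref{lem ell} and \ref{lem res} below follow at once from Lemma \ref{lem rem} and \eqref{small}. In their proofs we therefore assume $\alpha\notin2\N$.

\subsection{Estimation in the elliptic regime}
\begin{lemma}\label{lem ell}
For $0\leq i\leq d$ we have
\[
N^{-2}\|\phi_i^N*F(u)\|_E\lesssim\Gamma c_N,\qquad N^{-2}\|a_N^\alpha\,(\phi_i^N*F(u))\|_{S'}\lesssim\vare^\alpha\Gamma c_N.
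\]
\end{lemma}

\begin{proof}
By \eqref{rem2} and Lemma \ref{lem test} (i) with $\tilde Q$ constant, $|\phi_i^N*F(u)|\lesssim V_{\alpha,1}(J_N)+\cR_N$. Distinguishing whether or not $\tilde e_N\leq|J_N|_0$, we also find
\[
a_N^\alpha V_{\alpha,1}(J_N)\lesssim V_{2\alpha,1}(J_N)+a_N^\alpha\cR_N.
\]
Both claims now follow from \eqref{small}, \eqref{rem1} and Lemma \ref{lem iter}.
\end{proof}

\subsection{Estimation in the resonant regime}
\begin{lemma}\label{lem res}
For $N\leq4M$ we have $\|\phi_0^N*F(u)\|_{S'}\lesssim\Gamma c_N$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem rem} it suffices to estimate $\la F(J_N),\phi_0\ra$. Fix $\nu\in[\frac34,1)$ and $\sigma>0$ with
\begin{align}\label{nu}
2\alpha+2+\tfrac32\nu-(\alpha+1)\sigma\geq\alpha+\tfrac72.
\end{align}
This is possible because $\alpha>0$. Put
\[
\lambda=|\pt_tU_N|,\qquad\cC=\{\zeta:|(i\pt_t+\Delta)U_N(\zeta)|<\lambda(\zeta)/2\}.
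\]

\emph{Step 1: Use of the equation.} Off $\cC$, it follows from \eqref{trunc}, $N\leq4M$ and \eqref{commute} that
\[
\lambda\leq2|\Pi_{\leq N}G|\lesssim\rho^N*|F(u)|\lesssim a_N^{\alpha+1}+\cR_N\lesssim|J_N|_0^{\alpha+1}+\cR_N.
\]
Let $\tilde Q$ be obtained from $J_N$ by deleting the monomial $t$ and all monomials of degree $\geq3$. It does not depend on time, so $\la F(\tilde Q),\phi_0\ra=0$. By Lemma \ref{lem test} (i) and \eqref{small}, off $\cC$ we have
\begin{align*}
|\la F(J_N),\phi_0\ra|&\lesssim|J_N|_0^\alpha\kappa(J_N)^{2\ell}(|J_N|_3+N^{-2}\lambda)\\
&\lesssim V_{\alpha,3}(J_N)+N^{-2}V_{2\alpha,1}(J_N)+\cR_N.
\end{align*}
This is acceptable by Lemmas \ref{lem rem} and \ref{lem iter}.

On $\cC$ we have $0<\lambda/2\leq|\Delta U_N|\leq2\lambda$. Here we delete only the monomials of degree $\geq3$. Both parts of Lemma \ref{lem test} together give $|\la F(J_N),\phi_0\ra|\lesssim V_{\alpha,3}(J_N)+\Theta$, where
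\[
\Theta=(N^{-2}\lambda)^{\alpha+1+\nu}D^{-\nu},\qquad D=|U_N|+N^{-1}|\nabla_z U_N|+N^{-2}\lambda.
\]
It remains to prove that $\|1_\cC\Theta\|_{S'}\lesssim\Gamma c_N$.

\emph{Step 2: The stopping time.} Let $\vare_0>0$ be a small constant, to be fixed in Steps 2 to 4 independently of $u$, $M$ and $N$. Put $\Omega_K=K^2(|J_K|_3+e_K)$. Let $\cE_K$ be the set of $\zeta\in\cC$ for which $K$ is the largest dyadic number $\leq N$ with
\begin{align}\label{stop}
\Omega_K(\zeta)>\vare_0(K/N)^\sigma\lambda(\zeta).
\end{align}
These sets cover $\cC$. Indeed, if \eqref{stop} failed for all $K\leq N$, we would have $\lambda\lesssim\sum_{K\leq N}K^2b_K\lesssim\vare_0\lambda$, which is impossible for small $\vare_0$. In the same way, for $\zeta\in\cE_K$, $K\leq K'\leq N$ and $|\gamma|\leq2$,
\begin{align}\label{tail}
|\pt^\gamma(U_N-U_{K'})(\zeta)|\lesssim\sum_{K'<K''\leq N}(K'')^{|\gamma|-2}\Omega_{K''}(\zeta)\lesssim\vare_0\lambda(\zeta)(K')^{|\gamma|-2}.
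\end{align}

We claim that $U_N$ is almost quadratic on $\cE_K$ at scale $K^{-1}$. More precisely, let $K<N$, $\zeta,\zeta'\in\cE_K$ and $0<\varrho=|\zeta'-\zeta|\leq(2K)^{-1}$. Then for $|\gamma|\leq2$,
\begin{align}\label{whitney}
\Big|\pt^\gamma U_N(\zeta')-\sum_{|\gamma'|\leq2-|\gamma|}\frac{(\zeta'-\zeta)^{\gamma'}}{\gamma'!}\pt^{\gamma+\gamma'}U_N(\zeta)\Big|\lesssim\vare_0(\lambda(\zeta)+\lambda(\zeta'))\varrho^{2-|\gamma|}.
\end{align}
To see this, let $K'$ be the largest dyadic number $\leq\min\{N,\varrho^{-1}\}$, so that $K'>K$. By \eqref{taylor}, the left-hand side with $U_{K'}$ in place of $U_N$ is
\[
\lesssim K'\varrho^{3-|\gamma|}\Omega_{K'}(\zeta)\leq\vare_0\lambda(\zeta)\varrho^{2-|\gamma|}.
\]
If $K'=N$, we are done. Otherwise $K'\sim\varrho^{-1}$, and we estimate each term coming from $U_N-U_{K'}$ by \eqref{tail} at $\zeta$ or $\zeta'$. This proves \eqref{whitney}. Taking $\pt^\gamma=\pt_t$ in \eqref{whitney} shows that $\lambda(\zeta)\sim\lambda(\zeta')$.

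\emph{Step 3: A sublevel set estimate.} Fix $K\leq N$ and put $L=N/K$ and $\Psi=K^{-2}\lambda/D\leq L^2$. We claim that for every ball $\cQ$ of radius $(4K)^{-1}$ and every $\omega>0$,
\begin{align}\label{sublevel}
|\{\zeta\in\cE_K\cap\cQ:\Psi(\zeta)>\omega^{-1}\}|\lesssim L\omega^2|\cQ|.
\end{align}
We may assume $\omega\geq L^{-2}$, since otherwise the set is empty. Then the case $L=1$ is trivial, so let $L\geq2$. After a parabolic dilation and multiplication of $U_N$ by a constant, we may suppose in \eqref{whitney} and \eqref{sublevel} that $K=1$, $N=L$ and $\lambda\sim1$ on $\cE_K\cap\cQ$. At each point of the set in \eqref{sublevel} we then have
\begin{align}\label{point}
|U_N|\lesssim\omega,\qquad|\nabla_z U_N|\lesssim L\omega,\qquad|\pt_i^2U_N|\gtrsim1\quad\text{for some }1\leq i\leq d.
\end{align}
The last property holds because $|\Delta U_N|\geq\lambda/2$. We treat each $i$ separately.

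Let $\zeta,\zeta'$ be two such points with the same $i$, which differ only by $\tau$ in the variable $t$ and by $h$ in the variable $z_i$. Put $\varrho=\max\{|\tau|^{1/2},|h|\}$ and $A=|\pt_i^2U_N(\zeta)|$. Applying \eqref{whitney} to $\pt_iU_N$ and to $U_N$, and using \eqref{point}, we get
\[
|h|\lesssim A|h|\lesssim L\omega+\vare_0\varrho,\qquad|\tau|\lesssim\omega+L\omega|h|+Ah^2+\vare_0\varrho^2.
\]
The first inequality gives $Ah^2\lesssim(L\omega+\vare_0\varrho)^2$. Since $\omega\leq(L\omega)^2$, it follows that $\varrho^2\lesssim(L\omega)^2+\vare_0\varrho^2$. For small $\vare_0$ we conclude that $|h|\lesssim L\omega$. If moreover $h=0$, then $\varrho^2=|\tau|$ and the second inequality gives $|\tau|\lesssim\omega$.

Thus in each $(t,z_i)$-plane, the set under consideration projects into a $z_i$-interval of length $O(L\omega)$, and its sections in time have diameter $O(\omega)$. Fubini's theorem gives \eqref{sublevel}. Since $\nu<1$, integration of \eqref{sublevel} yields
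\begin{align}\label{Psi}
\frac1{|\cQ|}\int_{\cE_K\cap\cQ}\Psi^{2\nu}\lesssim\int_0^\infty\omega^{-2\nu-1}\min\{1,L\omega^2\}\,d\omega\lesssim L^\nu.
\end{align}

\emph{Step 4: Summation.} Let $\cV_K=V_{\alpha,3}(J_K)+a_K^\alpha e_K$. By Lemmas \ref{lem rem} and \ref{lem iter}, $\|\cV_K\|_{S'}\lesssim\Gamma c_K$. By \eqref{onestep} with $L=1$ and the first claim of Lemma \ref{lem decay}, $\cV_K$ varies by at most a constant factor on balls of radius $(4K)^{-1}$. On $\cE_K$ we have, by definition and by \eqref{stop},
\begin{align}\label{Theta}
\Theta=L^{-2(\alpha+1+\nu)}(K^{-2}\lambda)^{\alpha+1}\Psi^\nu,\qquad K^{-2}\lambda\leq\vare_0^{-1}L^\sigma(|J_K|_3+e_K).
\end{align}
Split $\cE_K=\cE_K'\cup\cE_K''$ according to whether $\kappa(J_K)=1$ or $\kappa(J_K)<1$.

On $\cE_K''$ we have $|J_K|_0=|U_K|$ and $K^{-2}|\pt_tU_K|\leq\kappa(J_K)^2|U_K|$. For small $\vare_0$, \eqref{tail} with $K'=K$ gives first $\lambda\leq2|\pt_tU_K|$ and then $|U_N|\geq\frac12|U_K|$. We now fix $\vare_0$. It follows that $K^{-2}\lambda\lesssim\kappa(J_K)^2|J_K|_0$ and $\Psi\lesssim\kappa(J_K)^2$. Hence on $\cE_K''$,
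\[
\Theta\lesssim L^{-2(\alpha+1+\nu)+\sigma}|J_K|_0^\alpha\,\kappa(J_K)^{2(\alpha+\nu)}(|J_K|_3+e_K)\lesssim L^{-\alpha-\frac72}\cV_K.
\]
Here we used \eqref{nu} and the inequality $2(\alpha+\nu)\geq\ell-3$, which follows from \eqref{ell}.

On $\cE_K'$ we have $(|J_K|_3+e_K)^{\alpha+1}\lesssim\cV_K$. By \eqref{Psi}, \eqref{Theta} and \eqref{nu}, for every $\zeta$,
\[
\big\|(1_{\cE_K'}\Theta)(\zeta+K^{-1}\circ h)\big\|_{L^2_h(|h|\leq\frac14)}\lesssim L^{-2(\alpha+1+\nu)+(\alpha+1)\sigma+\frac\nu2}\,\cV_K(\zeta)\leq L^{-\alpha-\frac72}\cV_K(\zeta).
\]
By \eqref{mink} and translation invariance, $\|1_{\cE_K'}\Theta\|_{S'}\lesssim L^{-\alpha-7/2}\|\cV_K\|_{S'}$. Altogether, \eqref{env} gives
\[
\|1_\cC\Theta\|_{S'}\lesssim\sum_{K\leq N}(K/N)^{\alpha+\frac72}\Gamma c_K\lesssim\Gamma c_N.\qedhere
\]
\end{proof}

\subsection{The a priori estimate}
\begin{lemma}\label{lem apriori}
There are $\vare,C_1>0$, independent of $M$ and $g$, such that every solution $u\in S_M$ of \eqref{trunc} with $\|u\|_Z\leq\vare$ satisfies
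\[
\|P_Nu\|_E+\|F(u)-F(U_N)\|_{S'}\leq C_1c_N,\qquad\|u\|_Z\leq C_1\|u_0\|_{H^{s_c}}.
\]
\end{lemma}

\begin{proof}
Let $R$ be the multiplier with symbol $\eta(8(\tau+|\xi|^2)/\la\xi\ra^2)$, and write $u=v+w$ with $v=Ru$.

On the support of the symbol of $1-R$ we have $|\tau+|\xi|^2|\sim1+|\tau|+|\xi|^2$. Thus $w$ is obtained from $G$ by a smooth multiplier of parabolic order $-2$. It follows that
\begin{align}\label{wpoint}
|\Pi_Nw|\lesssim N^{-2}\rho^N*|F(u)|.
\end{align}
For $N\geq2$, \eqref{means} also gives $|\Pi_Nw|\lesssim N^{-2}\sum_i\rho^N*|\phi_i^N*F(u)|$. For $N\geq2$ we apply Lemma \ref{lem ell} and \eqref{commute}. For $N=1$ we apply \eqref{wpoint}, \eqref{young}, \eqref{small} and $\|F(u)\|_{S'}\lesssim\Gamma c_1$. The result is
\begin{align}\label{w}
\|\Pi_Nw\|_E\lesssim\Gamma c_N,\qquad\|a_N^\alpha\Pi_Nw\|_{S'}\lesssim\vare^\alpha\Gamma c_N.
\end{align}
In particular $\|P_Nw\|_E\lesssim\sum_{K\gtrsim N}\Gamma c_K\lesssim\Gamma c_N$.

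Next, $(i\pt_t+\Delta)v=RG$ and $v(0)=P_{\leq M}u_0-w(0)$. For $N\geq2$ the symbol of $P_NR$ is supported where $|\tau|\sim N^2$, and $P_NRG=0$ if $N>4M$. By \eqref{means} and Lemma \ref{lem res}, $\|P_NRG\|_{S'}\lesssim\Gamma c_N$. For $N=1$ this bound follows from Lemma \ref{lem rem}. In the notation of Corollary \ref{cor Z}, and by Lemma \ref{lem TV}, we obtain
\begin{align}\label{v}
\|P_Nv\|_{S\cap E}\lesssim X_N(v)\lesssim(1+\Gamma)c_N.
\end{align}
The support of the symbol of $R$ shows that $\Pi_Nv=\sum_{K\sim N}\Pi_NP_Kv$. Hence \eqref{holder}, \eqref{small}, \eqref{w} and \eqref{v} give
\[
\|a_N^\alpha u_N\|_{S'}\lesssim\vare^\alpha\|\Pi_Nv\|_S+\|a_N^\alpha\Pi_Nw\|_{S'}\lesssim\vare^\alpha(1+\Gamma)c_N.
\]
Thus $\Gamma\lesssim\vare^\alpha(1+\Gamma)$, and $\Gamma\lesssim1$ if $\vare$ is small. The first claim follows from \eqref{rem1}, \eqref{w} and \eqref{v}.

By Corollary \ref{cor Z} and \eqref{v}, $\|v\|_Z\lesssim\|u_0\|_{H^{s_c}}$. To estimate $w$, note that
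\[
\sum_NN^{-2}\int_{\R^n}\rho^N\,dy\lesssim(|t|^{\frac12}+|x|)^{-m}\in L^{\frac{m+2}m,\infty}(\R^{1+m}).
\]
Since $r>\alpha+1$ and $\frac\alpha r=\frac2{m+2}$, the weak Young inequality and \eqref{wpoint} give
\[
\|w\|_Z\lesssim\|F(u)\|_{L^{r/(\alpha+1)}_{t,x}L^\infty_y}\leq\vare^\alpha\|u\|_Z.
\]
This term can be absorbed if $\vare$ is small, which proves the second claim.
\end{proof}

\section{Proof of Theorem \ref{main thm}}\label{sec proof}
Let $\vare$ and $C_1$ be as in Lemma \ref{lem apriori}. We decrease $\vare$ if necessary and choose $\delta$ with $C_1\delta\leq\vare/2$. We may assume $u_0\neq0$.

\emph{Solution of the truncated equation.} Fix $M$ and let
\[
\Phi_g(u)=e^{it\Delta}P_{\leq M}u_0-ig\int_0^te^{i(t-t')\Delta}\Pi_{\leq M}F(u)(t')\,dt'.
\]
By Bernstein's inequality, $\|u\|_Z\leq C_M\|u\|_S$ on $S_M$. The function $\Phi_g(u)$ has spatial spectrum in $[-2M,2M]^d$, and off the paraboloid its spectrum lies in $\{|\tau|\leq2M^2\}$. Hence $\Phi_g$ maps $S_M$ into itself. By Lemma \ref{lem TV} and \eqref{holder},
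\begin{align}\label{lip}
\|\Phi_g(u)-\Phi_g(\tilde u)\|_{S\cap E}\leq C(\|u\|_Z+\|\tilde u\|_Z)^\alpha\|u-\tilde u\|_S\leq\tfrac12\|u-\tilde u\|_S
\end{align}
whenever $\|u\|_Z,\|\tilde u\|_Z\leq\vare$. In particular, fixed points with $\|u\|_Z\leq\vare$ satisfy $\|u\|_S\lesssim\|u_0\|_{L^2}$.

Suppose that $\Phi_{g_0}$ has a fixed point $u^*$ with $\|u^*\|_Z\leq\vare/2$. For $g_0=0$ this is true by Lemma \ref{lem Z}, after decreasing $\delta$. The closed ball in $S_M$ with center $u^*$ and radius $\vare/(2C_M)$ lies in $\{\|u\|_Z\leq\vare\}$. Moreover $\|\Phi_g(u^*)-u^*\|_S\lesssim|g-g_0|$. So $\Phi_g$ is a contraction of this ball whenever $|g-g_0|$ is below a number which does not depend on $g_0$. By Lemma \ref{lem apriori}, its fixed point again satisfies $\|u\|_Z\leq\vare/2$. After finitely many steps we obtain a solution $u^M$ of \eqref{trunc} with $g=1$, which obeys the bounds of Lemma \ref{lem apriori}.

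\emph{Passage to the limit.} By \eqref{holder} and Bernstein's inequality,
\[
\|\nabla_{t,z}F(\Pi_{\leq K}u^M)\|_{S'}\lesssim K^2\|u_0\|_{L^2}.
\]
Together with Lemma \ref{lem apriori} this gives, for every $K$,
\[
\|(1-\Pi_{\leq M})F(u^M)\|_{S'}\lesssim c_K+K^2M^{-1}\|u_0\|_{L^2}.
\]
Since $c_K\to0$, the left-hand side tends to zero as $M\to\infty$. Thus $u^M$ solves \eqref{nls} up to errors which tend to zero in $L^2$ for the data and in $S'$ for the equation. The estimate used for \eqref{lip} shows that $(u^M)$ is a Cauchy sequence in $S\cap E$. Its limit $u\in C(\R;L^2)\cap S$ satisfies $\|u\|_Z\leq\vare/2$ by Fatou's lemma. Hence $F(u^M)\to F(u)$ in $S'$, and $u$ satisfies the Duhamel formula for \eqref{nls}. Moreover,
\begin{align}\label{final env}
\|P_Nu\|_E\leq C_1c_N\quad\text{for all }N,\qquad\|N^sc_N\|_{\ell^2}\sim\|u_0\|_{H^s}.
\end{align}

\emph{Scattering, uniqueness and continuity.} By \eqref{final env} we have $\|u\|_{L^\infty_tH^s}\lesssim\|u_0\|_{H^s}$, and the high frequencies of $u(t)$ are small in $H^s$ uniformly in $t$. Hence $u\in C(\R;H^s)$. Since $F(u)\in S'$, Lemma \ref{lem TV} shows that $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to\pm\infty$. By \eqref{final env} it converges in $H^s$, which is \eqref{scattering}.

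Given two solutions in $C(\R;L^2)\cap S\cap Z$ with the same data, we divide $\R$ into finitely many intervals on which both have $Z$-norm $\leq\vare$. The estimate used for \eqref{lip} shows that they coincide on each interval in turn.

The same estimate shows that $u_0\mapsto u$ is Lipschitz from $L^2$ to $E$ on our set of data. If a sequence of data converges in $H^s$, the corresponding sequences $(N^sc_N)_N$ converge in $\ell^2$. By \eqref{final env} the high frequencies of the solutions are then uniformly small in $L^\infty_tH^s$, so the solutions converge in $L^\infty_tH^s$. This completes the proof. \qed

\section{Proof of Theorem \ref{neg thm}}
Write $z=(z_1,z')$ with $z_1=x_1$, and choose $\varphi\in C_c^\infty(X)$ with $\varphi=z_1$ on $[-1,1]^d$. Suppose that $u\in C([0,T];H^s)$ solves \eqref{nls} with $u_0=\delta\varphi$, and put $f(t)=u(t)-u_0$. Implicit constants may now depend on $u$.

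We first show that
\begin{align}\label{Y}
\|f(t)\|_{L^\infty_{z_1}L^q_{z'}}\lesssim t,\qquad q=\max\{2,\alpha+1\}.
\end{align}
By Bernstein's inequality, $H^{s-j}\hookrightarrow L^\infty_{z_1}L^p_{z'}$ if $p\geq2$ and $s-j>\frac12+(d-1)(\frac12-\frac1p)$. Our hypotheses give
\[
\frac{d-1}2\leq s+\frac2\alpha-\frac12,\qquad s+\frac2\alpha-\frac12\geq\frac{(\alpha+1)(\alpha+2)}\alpha.
\]
So the embedding holds if $p\geq2$ and $p(j\alpha+2)<2(\alpha+1)(\alpha+2)$. As $q<\alpha+2$, this covers $(j,p)=(2,q)$ and $(j,p)=(0,(\alpha+1)q)$. Hence $\Delta u$ and $F(u)$ are bounded in $L^\infty_{z_1}L^q_{z'}$, and \eqref{Y} follows from the equation.

Since $\alpha\notin2\N$, the function $|z_1|^\alpha z_1$ is not a polynomial on $(-1,1)$. We can therefore choose $\phi\in C_c^\infty((-1,1))$ with $\int|z_1|^\alpha z_1\phi\,dz_1=1$ whose Fourier transform vanishes to order greater than $\alpha+4$ at the origin. Let $\chi\in C_c^\infty((-1,1)^{d-1})$ have integral one. For small $\omega>0$ put $\Phi_\omega(z)=\omega^{-1}\phi(z_1/\omega)\chi(z')$. By Plancherel's theorem,
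\begin{align}\label{dual}
|\la h,\Phi_\omega\ra|\lesssim\omega^{s'-\frac12}\|h\|_{H^{s'}},\qquad0\leq s'\leq\alpha+\tfrac72.
\end{align}
Since $\Delta u_0=0$ on the support of $\Phi_\omega$, the equation gives
\begin{align}\label{tested}
i\la f(\omega^2),\Phi_\omega\ra+\int_0^{\omega^2}\la\Delta f(t),\Phi_\omega\ra\,dt=\int_0^{\omega^2}\la F(u(t)),\Phi_\omega\ra\,dt.
\end{align}
By \eqref{dual} with $s'=\alpha+\frac72$ and $s'=\alpha+\frac32$, the left-hand side is
\[
O\Big(\omega^{\alpha+3}\sup_{t\leq\omega^2}\|f(t)\|_{H^s}\Big)=o(\omega^{\alpha+3})\qquad\text{as }\omega\to0.
\]
On the support of $\Phi_\omega$ we have $|F(u)-F(u_0)|\lesssim\omega^\alpha|f|+|f|^{\alpha+1}$. Thus \eqref{Y} gives, for $t\leq\omega^2$,
\[
\la F(u(t)),\Phi_\omega\ra=\pm\delta^{\alpha+1}\omega^{\alpha+1}+O(\omega^{\alpha+2}).
\]
The right-hand side of \eqref{tested} is therefore $\pm\delta^{\alpha+1}\omega^{\alpha+3}+O(\omega^{\alpha+4})$. Letting $\omega\to0$, we reach a contradiction. \qed

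\end{document}
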